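\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hg}{\mathcal{H}_g}
\DeclareMathOperator{\age}{age}

\title[Orbifold cohomology of hyperelliptic moduli]{A short proof of Pagani's
formula for the orbifold cohomology of the moduli of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pagani's formula for the orbifold Poincar\'e
polynomial of the stack $\Hg$ of smooth hyperelliptic curves, for all
$g\ge2$. The sectors are read off from one conjugation formula in a
two-dimensional torus. Their cohomology, previously quoted from point counts
over finite fields, is obtained from one exact sequence and two explicit
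differential forms. We also correct some exponents in the original statement.
\end{abstract}

\maketitle

\section{The theorem}

We work over $\C$ and fix $g\ge 2$. A \emph{sector} of $\Hg$ is a connected
component $Y$ of its inertia stack, which parametrizes curves $C$ together with
an automorphism. If the automorphism acts on $T_C\Hg$ with eigenvalues
$\exp(2\pi\sqrt{-1}\,u_j)$, where $0\le u_j<1$, then $\age(Y)=\sum u_j$. The
orbifold Poincar\'e polynomial \cite{CR} is
\[
P^{CR}_{\Hg}(q)=\sum_Y q^{2\age(Y)}P_Y(q),
\]
where $P_Y$ is the Poincar\'e polynomial of the coarse space of $Y$.

Let $X_k=\M_{0,k+2}/S_k$. Placing the last two points at $0$ and $\infty$
identifies $X_k$ with the space of $k$-element subsets of $\C^*$ up to scaling.
Exchanging these two points is the involution $\iota$ induced by $z\mapsto1/z$.
Let $P_k$ and $P_k^+$ be the Poincar\'e polynomials of $X_k$ and $X_k/\iota$;
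in \cite{P} they are called $P^0_{k+2;k,1,1}$ and $P^0_{k+2;k,2}$. Write
$\langle u\rangle$ for the representative of $u$ modulo $\mathbb Z$ in $(0,1]$,
and put
\[
A_n=\{(k,N,i): kN=n,\ N>2,\ i\in(\mathbb Z/N)^*\},
\]
\[
a_g(i,N)=2\sum_{j=1}^{2g-1}\Bigl(1-\Bigl\langle\frac{i(j+1)}N\Bigr\rangle\Bigr),
\qquad
b_g(i,N)=2\sum_{j=1}^{2g-1}\Bigl(1-\Bigl\langle\frac{ij}N\Bigr\rangle\Bigr).
\]

\begin{theorem}[{\cite[Theorem 5.1]{P}, corrected}]\label{main}
For every $g\ge2$,
\begin{align*}
P^{CR}_{\Hg}(q)=2&+\sum_{A_{2g+2}}q^{a_g(i,N)}P_k
 +2\sum_{A_{2g+1}}q^{b_g(i,N)}P_k+\sum_{A_{2g}}q^{b_g(i,N)}P_k\\
&+\begin{cases}
q^{g-1}P_{g+1}+q^{g}P_g,& g\text{ even},\\
2q^{g-1}P^+_{g+1}+2q^{g}P^+_g,& g\text{ odd}.
\end{cases}
\end{align*}
\end{theorem}

The Betti numbers that enter are the following. We prove these too.

\begin{proposition}\label{betti}
For $n\ge3$, the space $\M_{0,n}/S_n$ has the rational cohomology of a point.
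For $k\ge1$,
\[
P_k=\sum_{0\le j<k}q^j,\qquad
P_k^+=\sum_{\substack{0\le j<k\\ j\equiv0,1\ (\mathrm{mod}\ 4)}}q^j .
\]
\end{proposition}

\subsection*{Previous work}
The theorem is due to Pagani \cite{P}, and his is the only proof for general
$g$ that I know. It has three main stages before the ages are computed.
First he describes the inertia stack of $[\M_{0,n}/S_n]$
\cite[Proposition 3.3]{P}. Next he lifts this description to $\Hg$ through a
gerbe and an \'etale double cover, deciding case by case whether the cover is
trivial; the result is a classification with eight cases
\cite[Theorem 4.2]{P}. Finally he quotes the cohomology of the sectors from
Kisin and Lehrer \cite{KL}, who use $\ell$-adic cohomology and equivariant
point counts. The full $S_n$-character of $H^*(\M_{0,n})$ had been found by
Getzler \cite{G}, and the formula for $P_k$ also follows from Brieskorn's
computation for the braid groups of type $B$ \cite{B}. Genus two is treated
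separately, by means of cyclic covers, in \cite{P2}.

\subsection*{What is new}
The new contribution is the proof, which is simpler in two ways.
\begin{itemize}
\item The first two stages are replaced by the single identity \eqref{weyl}.
There is no auxiliary inertia stack, no lifting problem and no double cover to
analyse. The identity also explains the dependence on the parity of $g$.
\item The third stage is replaced by the one-page argument of
Section~\ref{coh}. It uses no point counts, weights or character formulas, and
it assumes nothing about $H^*(\M_{0,n})$. It gives an explicit basis of
$H^*(X_k)$.
\end{itemize}
The normal form \eqref{normal} is classical and is also used in \cite{P}, and
we compute ages with quadratic differentials as Pagani does. Studying
configuration spaces through forgetful fibrations and logarithmic forms goes
back to Fadell--Neuwirth \cite{FN} and Arnold \cite{A}. No result of \cite{P}
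is used.

\subsection*{Corrections}
Read literally, the formula in the arXiv text of \cite{P} is not correct. The
statements above have the same generality, index sets and multiplicities, and
differ from that text in three places.
\begin{enumerate}
\item In $a_g$ and $b_g$, \cite{P} has an undefined symbol $\{u\}$. It must be
read as $\langle u\rangle$. With the usual fractional part, each eigenvalue $1$
would wrongly add $1$ to the age.
\item In the last line of the formula, \cite{P} has the exponents $(g-1)/2$ and
$g/2$. These are the ages, whereas the degree shift, also by the definition in
\cite{P}, is twice the age. For example, a bielliptic involution in genus $2$
acts on $T_C\mathcal H_2$ as a reflection, so its sector starts in degree $1$,
not $1/2$.
\item The expression for $P_k^+$ in \cite[Proposition 3.1]{P} is correct only
for $k\le4$. For example, $P_5^+$ is $1+q+q^4$, not $1+q$.
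\end{enumerate}

\subsection*{Standard facts used}
Besides textbook topology, we use three foundational facts.
\begin{enumerate}
\item[(F1)] $\Hg=[V/G]$, where $V$ is the space of squarefree polynomials
$f(x)$ of degree $2g+1$ or $2g+2$, and $G=\mathrm{GL}_2/\mu_{g+1}$ moves the
curves $y^2=f(x)$ by
\[
(x,y)\longmapsto\Bigl(\frac{ax+b}{cx+d},\ \frac{y}{(cx+d)^{g+1}}\Bigr).
\]
This is the usual description of hyperelliptic curves and their isomorphisms,
stated for families \cite[Corollary 4.2]{AV}.
\item[(F2)] If a linear algebraic group $G$ acts on a smooth variety $V$ with
finite stabilizers, the inertia stack of $[V/G]$ is $\coprod_t[V^t/Z(t)]$.
Here $t$ runs over representatives of the conjugacy classes with
$V^t\ne\emptyset$, and $Z(t)$ is the centralizer \cite[\S2]{EJK}.
\item[(F3)] The cotangent space of $\Hg$ at $y^2=f(x)$ consists of the
quadratic differentials invariant under $y\mapsto-y$. It has the basis
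$x^{j-1}(dx/y)^2$, $1\le j\le2g-1$.
\end{enumerate}

\section{Proof of Theorem \ref{main}}

\subsection*{Conjugacy classes}
The diagonal torus $T\subset G$ consists of the maps
$(x,y)\mapsto(\zeta x,\eta y)$, which we denote by $(\zeta,\eta)\in(\C^*)^2$.
Let $w\in G$ be the involution $(x,y)\mapsto(1/x,\,y/x^{g+1})$. Then
\begin{equation}\label{weyl}
w\,(\zeta,\eta)\,w=(\zeta^{-1},\ \zeta^{-g-1}\eta).
\end{equation}
An element of $G$ that fixes a point of $V$ has finite order, so it is
conjugate to some $t=(\zeta,\eta)\in T$. We have
\[
V^t=\{f\in V: f(\zeta x)=\eta^2f(x)\}.
\]
If $\zeta=1$, then $\eta=\pm1$. These two central elements give two copies of
$\Hg$, whose coarse space is $\M_{0,2g+2}/S_{2g+2}$. By
Proposition~\ref{betti} they contribute the term $2$.

From now on let $\zeta$ have order $N\ge2$. The fixed points of $t$ on the
$x$-line are $0$ and $\infty$. An element conjugating $t$ into $T$ must
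therefore preserve $\{0,\infty\}$, that is, lie in $T\cup wT$. So the conjugacy
class of $t$ meets $T$ in $\{t,wtw\}$. By \eqref{weyl},
\[
wtw=t\iff N=2\text{ and $g$ is odd}.
\]
In this case $Z(t)=T\cup wT$, and otherwise $Z(t)=T$.

\subsection*{Fixed loci}
Let $f\in V^t$ vanish to order $e$ at $0$. Then $e\in\{0,1\}$ because $f$ is
squarefree. Comparing coefficients in $f(\zeta x)=\eta^2f(x)$ gives
\begin{equation}\label{normal}
f=c\,x^e\prod_{l=1}^k(x^N-z_l),\qquad \eta^2=\zeta^e,\qquad
e+kN\in\{2g+1,2g+2\}.
\end{equation}
Since $N\ge2$, the last two conditions determine $e$ and $k$ from $t$.
Conversely, when they hold, $V^t$ consists of all such $f$ with $c\ne0$ and
with $z_1,\dots,z_k$ distinct and nonzero. The torus $T$ rescales $c$ and,
independently, the set $\{z_l\}$. Hence $V^t/T=X_k$. The element $w$ sends $f$
to $x^{2g+2}f(1/x)$, which inverts the $z_l$. Thus the class of $t$ gives
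exactly one sector. Its coarse space is $X_k/\iota$ if $N=2$ and $g$ is odd,
and $X_k$ otherwise.

\subsection*{Ages}
Pullback by $t$ multiplies $x^{j-1}(dx/y)^2$ by
$\zeta^{j+1}\eta^{-2}=\zeta^{j+1-e}$. The action on the tangent space is the
transpose, so it has the same eigenvalues. Write
$\zeta=\exp(-2\pi\sqrt{-1}\,i/N)$. An eigenvalue $\exp(-2\pi\sqrt{-1}\,u)$
contributes $1-\langle u\rangle$ to the age. So twice the age is $a_g(i,N)$ if
$e=0$, and $b_g(i,N)$ if $e=1$.

\subsection*{Summation}
By \eqref{normal}, the elements $t$ are of four types,
\[
(e,kN)=(0,2g+2),\quad(1,2g),\quad(1,2g+1),\quad(0,2g+1).
\]
They correspond to the curve being branched over neither of $0$ and $\infty$,
over both, over $0$ only, and over $\infty$ only. Conjugation by $w$ therefore
preserves the first two types and exchanges the last two. For a given type and
a given $\zeta$ there are two values of $\eta$. They give the same coarse space
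and the same age.

If $N>2$, each class meets $T$ in two elements. So we count the first two types
with weight $\frac12$, count the third with weight $1$, and omit the fourth.
With the two values of $\eta$, this gives the sums over $A_{2g+2}$, $A_{2g}$
and $A_{2g+1}$, with coefficients $1$, $1$ and $2$.

If $N=2$, then $(e,k)$ is $(0,g+1)$ or $(1,g)$. Twice the age is the number of
eigenvalues $(-1)^{j+1-e}$ equal to $-1$, which is $g-1$ or $g$ respectively.
By \eqref{weyl}, the two values of $\eta$ give one sector with coarse space
$X_k$ when $g$ is even, and two sectors with coarse space $X_k/\iota$ when $g$
is odd. This is the last line of the formula. \qed

\section{Proof of Proposition \ref{betti}}\label{coh}

We use complex coefficients. Recall that the cohomology of a quotient by a
finite group is the invariant part of the cohomology. For $k+r\ge3$, let
$p_{k,r}$ be the Poincar\'e polynomial of $\M_{0,k+r}/S_k$, so that
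$P_k=p_{k,2}$. Inequalities between polynomials are meant coefficientwise.

\subsection*{Upper bound}
Let $n=k+r\ge3$ with $k\ge1$. The forgetful map $\M_{0,n+1}\to\M_{0,n}$ is an
$S_n$-equivariant fibre bundle whose fibre is a sphere with $n$ labelled
punctures. Integration around the punctures identifies $H^1$ of every fibre
with $W=\{v\in\C^n:\sum v_l=0\}$, on which $S_n$ acts by permutations. The
Leray spectral sequence has two rows, and gives an equivariant exact sequence
\[
H^j(\M_{0,n})\longrightarrow H^j(\M_{0,n+1})\longrightarrow
H^{j-1}(\M_{0,n})\otimes W .
\]
As an $S_k$-module,
$W\oplus\C=\C^n=\operatorname{Ind}_{S_{k-1}}^{S_k}\C\oplus\C^r$. By Frobenius
reciprocity, every $S_k$-module $H$ satisfies
$\dim(H\otimes W)^{S_k}=\dim H^{S_{k-1}}+(r-1)\dim H^{S_k}$. Taking
$S_k$-invariants in the exact sequence therefore gives
\begin{equation}\label{rec}
p_{k,r+1}\le p_{k,r}+q\bigl(p_{k-1,r+1}+(r-1)p_{k,r}\bigr).
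\end{equation}

Since $\M_{0,3}$ is a point, $p_{2,1}=p_{1,2}=1$. Let $k\ge3$ and suppose that
$p_{k-1,1}=1$. Then $p_{k,0}=1$, because $S_k$-invariant classes on $\M_{0,k}$
are $S_{k-1}$-invariant. Now \eqref{rec} with $r=0$ gives $p_{k,1}=1$. By
induction, $p_{k,0}=p_{k,1}=1$ for all $k\ge3$, which proves the first
assertion. With $r=1$, \eqref{rec} becomes $P_k\le1+qP_{k-1}$ for $k\ge2$.
Hence
\begin{equation}\label{upper}
P_k\le1+q+\dots+q^{k-1}.
\end{equation}

\subsection*{A basis}
Let $U\subset(\C^*)^k$ be the set of tuples with distinct entries and
$z_1\cdots z_k=1$. Then $X_k=U/(S_k\times\mu_k)$, where $\mu_k$ acts by
scaling. On $U$ put
\[
\theta_l=d\log z_l,\qquad
\omega_{lm}=d\log\frac{(z_l-z_m)^2}{z_lz_m},
\]
\[
\omega=\frac12\sum_{l<m}\omega_{lm},\qquad
\beta=\frac12\sum_{l<m}\omega_{lm}\wedge(\theta_l+\theta_m).
\]
The forms $\omega$ and $\beta$ are closed and $(S_k\times\mu_k)$-invariant, so
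they define classes on $X_k$. Inversion fixes $\omega_{lm}$ and negates
$\theta_l$. Hence $\iota^*\omega=\omega$ and $\iota^*\beta=-\beta$.

We claim that \emph{the class $\omega^\epsilon\beta^s$ is nonzero whenever
$\epsilon\in\{0,1\}$ and $j=2s+\epsilon<k$.} Choose radii
$\rho_1>\dots>\rho_k>0$ with product $1$, and restrict to the compact torus
$K=\{z\in U:|z_l|=\rho_l\text{ for all }l\}$. Put
$\phi_m=\theta_1+\dots+\theta_m$. Then $\phi_k=0$, and $H^*(K)$ is the exterior
algebra on $\phi_1,\dots,\phi_{k-1}$. For $l<m$,
\[
\frac{(z_l-z_m)^2}{z_lz_m}=\frac{z_l}{z_m}\Bigl(1-\frac{z_m}{z_l}\Bigr)^2,
\]
and the last factor has a single-valued logarithm on $K$, since $|z_m/z_l|<1$.
So in $H^*(K)$ we have $\omega_{lm}=\theta_l-\theta_m$, and therefore
\[
\omega=\frac12\sum_{l<m}(\theta_l-\theta_m)=\sum_{m=1}^{k-1}\phi_m,\qquad
\beta=\sum_{l<m}\theta_l\theta_m=\sum_{m=1}^{k-2}\phi_m\phi_{m+1}.
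\]
Expand $\omega^\epsilon\beta^s$. The blocks $\phi_m\phi_{m+1}$ have even degree
and commute with everything, so each nonzero term can be put in increasing
order without a change of sign. Thus nothing cancels. The term
$\phi_1\phi_2\cdots\phi_j$ occurs, and the claim follows.

By \eqref{upper}, these $k$ classes form a basis of $H^*(X_k)$, which gives
$P_k$. The involution $\iota$ multiplies $\omega^\epsilon\beta^s$ by $(-1)^s$.
So the invariant basis elements are those of degree $j\equiv0,1\pmod4$, which
gives $P_k^+$. \qed

\section{An example}

For $g=2$, the orders $N=2,3,4,5,6$ give $2,2,2,8,2$ sectors respectively.
Together with the hyperelliptic involution, this makes seventeen twisted
sectors, in agreement with the list obtained by a different method in
\cite[\S2.2]{P2}. Theorem~\ref{main} reads
\[
P^{CR}_{\mathcal H_2}(q)=2+q+4q^2+8q^3
+2\bigl(q^{12/5}+q^{14/5}+q^{16/5}+q^{18/5}\bigr).
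\]

\end{document}
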